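# A short proof of the rationality of twist representation zeta functions of compact $p$-adic analytic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stasinski and Zordan proved that the twist representation zeta function of a twist rigid compact $p$-adic analytic group is virtually rational in $p^{-s}$. We give a short proof, valid for all $p$, that uses no projective representations, cohomology or Sylow reductions. We show that every irreducible representation is induced from one with values in one of finitely many finite matrix groups, up to scalars of $p$-power order. Mackey's criterion then makes irreducibility and twist equivalence definable.

## 1. Introduction

All representations are continuous, complex and finite-dimensional, so representations of profinite groups have finite image. Two irreducible representations $\rho,\rho'$ of a profinite group $G$ are *twist equivalent* if $\rho'\cong\psi\otimes\rho$ for a linear character $\psi$ of $G$. Let $\widetilde r_n(G)$ be the number of twist classes of dimension $n$. The group is *twist rigid* if all these numbers are finite, and then we put
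$$\widetilde\zeta_G(s)=\sum_{n\ge1}\widetilde r_n(G)\,n^{-s}.$$

**Theorem** (Stasinski–Zordan [SZ2, Theorem 1.1]). *Let $G$ be a twist rigid compact $p$-adic analytic group. Then $\widetilde\zeta_G(s)$ is virtually rational in $p^{-s}$, that is, it is a finite sum*
$$\widetilde\zeta_G(s)=\sum_a a^{-s}f_a(p^{-s})$$
*with positive integers $a$ and $f_a(t)\in\mathbb Q(t)$. The denominator of each $f_a$ can be taken to be a product of factors $1-p^it^j$ with $i,j\in\mathbb Z$ and $j>0$. If $G$ is pro-$p$, then $\widetilde\zeta_G(s)$ is a rational function of $p^{-s}$.*

**Previous work.** Jaikin-Zapirain [J] proved the corresponding theorem without twists for odd $p$, and Stasinski and Zordan [SZ1] proved it for all $p$. Hrushovski, Martin and Rideau [HMR] proved rationality of the local twist zeta functions of finitely generated nilpotent groups. They describe each irreducible representation as induced from a linear character, and count these descriptions modulo a definable equivalence relation.

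A compact $p$-adic analytic group can have irreducible representations that are not induced from linear characters. The proof in [SZ2], which is to my knowledge the only previous proof of the Theorem, therefore parametrises the characters of an open normal pro-$p$ subgroup and then passes to $G$. For this it develops a Clifford theory of twist classes with two cohomological invariants, reduces the invariants to Sylow subgroups, and proves that their fibres are definable. It also relies on the main technical results of [SZ1].

**What is new.** The contribution of this paper is the proof. We parametrise the irreducible representations of $G$ itself, so that none of those steps is needed. There are three points.

1. It suffices to induce from homomorphisms into finitely many groups $\mu F$, where $F$ is a finite matrix group and $\mu$ is the group of scalars of $p$-power order (Lemma 2).
2. Such a homomorphism is described by an open subgroup of $G\times\mathbb Z_p\times F$, so these homomorphisms form a definable family (Lemma 3).
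3. The existence of an intertwining matrix between two such homomorphisms can be tested on a fixed finite list of matrices (Lemma 4).

The strategy of counting inducing data modulo Mackey's criterion, and the coding of roots of unity by $\mathbb Q_p/\mathbb Z_p$, come from [HMR, §8] and were adapted to analytic groups in [SZ1]. Lemma 1 is du Sautoy's method of good bases [dS]. The first half of the proof of Lemma 2 is a classical argument about primitive linear groups; compare [R] and [Su].

All four lemmas are proved in full, and no result of [SZ1] or [SZ2] is used. Beyond elementary group and representation theory, we quote only the three general tools of Section 2, on which the earlier proof also rests.

## 2. Three standard tools

*Definable* means first-order definable in the valued field $\mathbb Q_p$, with its ordered value group $\mathbb Z$, expanded by the restricted analytic functions. This is the subanalytic setting of [DvdD]; elements of $\mathbb Q_p$ are allowed as constants. A family of sets $(Y_c)_{c\in C}$ is *definable* if $C$ and $\{(c,y):y\in Y_c\}$ are definable. We regard finite sets as subsets of $\mathbb Z_p$. Thus every relation on a finite set is definable, and so is a finite disjoint union of definable sets.

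**(A) Coordinates** ([DDMS, Chapters 3, 4 and 8]; [dS, Theorem 1.18 and Lemma 1.19]). A compact $p$-adic analytic group $G$ has an open normal uniform pro-$p$ subgroup $N$. Fix one and put
$$m=|G:N|,\qquad d=\dim N,\qquad N_i=N^{p^i}\quad(i\ge0).$$
The $N_i$ are open normal subgroups forming a base of neighbourhoods of $1$. Each $N_i/N_{i+1}\cong\mathbb F_p^d$ is central in $N/N_{i+1}$, and $x\mapsto x^p$ induces an isomorphism $N_i/N_{i+1}\to N_{i+1}/N_{i+2}$.

For topological generators $x_1,\dots,x_d$ of $N$, the map $(\lambda_j)\mapsto x_1^{\lambda_1}\cdots x_d^{\lambda_d}$ identifies $\mathbb Z_p^d$ with $N$ and $p^i\mathbb Z_p^d$ with $N_i$. In these coordinates the following maps are definable: the group operations of $N$, conjugation on $N$ by any fixed element of $G$, and the power map $N\times\mathbb Z_p\to N$. Choosing coset representatives therefore identifies $G$ with $\{1,\dots,m\}\times\mathbb Z_p^d$, with definable group operations.

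**(B) Cluckers's theorem** ([HMR, Theorem A.2]). Let $(X_k)_{k\ge0}$ be a definable family of subsets of some $\mathbb Q_p^r$, and let $(E_k)_{k\ge0}$ be a definable family of equivalence relations on them. If every $X_k/E_k$ is finite, then $\sum_k|X_k/E_k|\,t^k$ lies in $\mathbb Q(t)$, with denominator a product of factors $1-p^it^j$, where $i,j\in\mathbb Z$ and $j>0$. (Empty $X_k$ cause no problem, since adding one class for every $k$ adds $1/(1-t)$.)

**(C) Mackey's criterion** ([Se, §§7.2–7.4], applied in a finite quotient of $G$). Let $\phi,\phi'$ be matrix representations of open subgroups $H,H'$ of $G$. Say that $g\in G$ *intertwines* $\phi$ with $\phi'$ if there is a matrix $T\ne0$ such that
$$\phi(h)\,T=T\,\phi'(g^{-1}hg)\qquad\text{for all }h\in H\cap gH'g^{-1}.$$
Then $\operatorname{Ind}_H^G\phi$ and $\operatorname{Ind}_{H'}^G\phi'$ have a common irreducible constituent if and only if some $g\in G$ intertwines $\phi$ with $\phi'$. Moreover, $\operatorname{Ind}_H^G\phi$ is irreducible if and only if $\phi$ is irreducible and no $g\notin H$ intertwines $\phi$ with itself.

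## 3. Open subgroups

In Sections 3–5, $G$ is any compact $p$-adic analytic group, with $N,m,d$ as in (A).

**Lemma 1.**

(a) *If $H\le G$ is open, then $H\cap N=h_1^{\mathbb Z_p}\cdots h_d^{\mathbb Z_p}$ for some $h_1,\dots,h_d\in N$.*

(b) *There is a definable family whose members are exactly the open subgroups of $G$.*

(c) *For any definable family $(H_c)$ of open subgroups and any rational $\beta>0$, the relation $|G:H_c|=\beta p^k$ between $c$ and $k\in\mathbb Z$ is definable.*

*Proof.* (a) Let $V_i$ be the image of $H\cap N_i$ in $N_i/N_{i+1}$. The $p$-th power map embeds $V_i$ in $V_{i+1}$, and $\dim V_i=d$ for large $i$. For $1\le j\le d$ put
$$k_j=\min\{i:\dim V_i\ge j\}.$$
Extending bases successively, choose $h_j\in H\cap N_{k_j}$ so that, for every $i$, the elements $h_j^{p^{i-k_j}}$ with $k_j\le i$ give a basis of $V_i$. Put $B=h_1^{\mathbb Z_p}\cdots h_d^{\mathbb Z_p}\subseteq H\cap N$.

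We show by induction that $H\cap N\subseteq BN_i$, the case $i=0$ being clear. Let $h=bv\in H\cap N$ with $b\in B$ and $v\in N_i$. Then $v\in H\cap N_i$, so modulo $N_{i+1}$ it is a product of powers of the $h_j^{p^{i-k_j}}$ with $k_j\le i$. These factors are central in $N/N_{i+1}$ and can be absorbed into the factors of $b$. Hence $h\in BN_{i+1}$. As $B$ is compact, $\bigcap_iBN_i=B$, and (a) follows.

(b) By (A), the sets
$$\bigcup_{l=1}^m g_l\,h_1^{\mathbb Z_p}\cdots h_d^{\mathbb Z_p}\qquad(g_l\in G,\ h_j\in N)$$
form a definable family. By (a), it includes every open subgroup. Keep only the parameters for which the set is a subgroup and contains some $N_i$. This is a first-order condition.

(c) For $H=H_c$ we have
$$|G:H|=|G:HN|\prod_{i\ge0}p^{\,d-\dim V_i}=|G:HN|\;p^{k_1+\dots+k_d}.$$
The factor $|G:HN|$ is determined by which of the $m$ cosets of $N$ meet $H$. It thus takes finitely many values, each on a definable set of parameters. Each $k_j$ is a definable function of $c$, because $\dim V_i\ge j$ says that $H\cap N_i$ contains $p^j$ elements that are distinct modulo $N_{i+1}$. ∎

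## 4. Finitely many matrix groups suffice

Let $\mu\le\mathbb C^\times$ be the group of roots of unity of $p$-power order; it is divisible. Let $\mu_m$ be the group of $m$-th roots of unity. We identify scalars with scalar matrices.

Let $\mathcal F$ be a set of representatives, up to conjugacy, of the irreducible finite groups $F\le\mathrm{GL}_n(\mathbb C)$, for all $n\ge1$, that satisfy
$$\mu_m\le F,\qquad |F|\le m^3p^{2d}.$$
There are finitely many groups of bounded order, each with finitely many irreducible representations. Hence $\mathcal F$ is finite. It contains the group $\mu_m\le\mathrm{GL}_1(\mathbb C)$.

**Lemma 2.** *Every irreducible representation $\rho$ of $G$ is isomorphic to $\operatorname{Ind}_H^G\phi$ for some open $H\le G$, some $F\in\mathcal F$ and some representation $\phi\colon H\to\mu F$.*

*Proof.* Write $\rho\cong\operatorname{Ind}_H^G\phi$ with $H$ open and $\phi\colon H\to\mathrm{GL}_n(\mathbb C)$, where $n$ is as small as possible. Then $\phi$ is irreducible. Let $L=\phi(H)$, and let $Z$ be the group of scalar matrices in $L$.

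*Every abelian normal subgroup of $L$ lies in $Z$.* Otherwise it would have at least two joint eigenspaces. These would be permuted transitively by $H$, and $\phi$ would be induced from the stabiliser of one of them, contradicting the minimality of $n$.

The group $P=\phi(H\cap N)$ is a normal $p$-subgroup of $L$ of index at most $m$. By Lemma 1(a), it is generated by $d$ elements. Suppose that $P$ has nilpotency class $\ell\ge3$. Then the term $\gamma_{\ell-1}(P)$ of its lower central series is abelian, because $2(\ell-1)>\ell$. So it lies in $Z$, which gives the contradiction $\gamma_\ell(P)=1$. Thus $P$ has class at most $2$. In particular $[P,P]$ is abelian, so it lies in $Z$.

Let $p^u$ be the exponent of the abelian group $P/(P\cap Z)$. If $u\ge2$, then
$$[x^{p^{u-1}},y^{p^{u-1}}]=[x^{p^{2u-2}},y]=1\qquad(x,y\in P).$$
The $p^{u-1}$-th powers in $P$ then generate an abelian normal subgroup of $L$, so they lie in $Z$, contradicting the definition of $u$. Hence $P/(P\cap Z)$ is elementary abelian, of order at most $p^d$. The $L$-orbit of a non-zero vector spans $\mathbb C^n$ and lies on at most $|L:Z|$ lines. Therefore
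$$n\le|L:Z|\le mp^d.$$

Now put
$$F=\{x\in\mathbb C^\times L:\det(x)^m=1\}.$$
Each coset of $\mathbb C^\times$ in $\mathbb C^\times L$ contains exactly $mn$ elements of $F$. So $F$ is an irreducible group of order $mn|L:Z|\le m^3p^{2d}$, and it contains $\mu_m$. After a change of basis, $F\in\mathcal F$.

Finally, let $h\in H$. Since $h^m$ lies in the pro-$p$ group $H\cap N$, we have $\det(\phi(h))^m\in\mu$. Choose $z\in\mu$ with $z^{mn}=\det(\phi(h))^m$. Then $z^{-1}\phi(h)\in F$, so $\phi(h)\in\mu F$. ∎

## 5. Homomorphisms and intertwining matrices

Fix a surjective homomorphism $e\colon\mathbb Q_p\to\mu$ with kernel $\mathbb Z_p$. We write elements of $\mu F$, not necessarily uniquely, as $e(y)f$ with $(y,f)\in\mathbb Q_p\times F$. Equations between such elements are definable by the following observation.

> **(∗)** For fixed non-zero complex matrices $M,M'$ of the same size, the set $\{y\in\mathbb Q_p:e(y)M=M'\}$ is empty or a coset of $\mathbb Z_p$. In particular, it is definable.

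**Lemma 3.** *Let $F\in\mathcal F$. There are a definable set $C_F$ and a surjection $c\mapsto(H_c,\phi_c)$ from $C_F$ onto the set of all pairs consisting of an open subgroup $H\le G$ and a representation $\phi\colon H\to\mu F$, such that*
$$h\in H_c\quad\text{and}\quad\phi_c(h)=e(y)f\tag{1}$$
*is a definable condition on $(c,h,y,f)\in C_F\times G\times\mathbb Q_p\times F$.*

*Proof.* The group $G\times\mathbb Z_p\times F$ is compact $p$-adic analytic. Give it the product coordinates, with uniform subgroup $N\times\mathbb Z_p\times1$. By Lemma 1(b), its open subgroups form a definable family $(\Lambda_\alpha)$. For $\tau\in\mathbb Q_p$, consider the homomorphism
$$\pi_\tau\colon G\times\mathbb Z_p\times F\to G\times\mu F,\qquad(g,x,f)\mapsto(g,\,e(\tau x)f).$$
It is continuous when $\mu F$ is given the discrete topology.

Let $C_F$ be the set of $c=(\tau,\alpha)$ such that $e(\tau x)f=1$ whenever $(1,x,f)\in\Lambda_\alpha$. This set is definable by (∗). For $c\in C_F$, the subgroup $\pi_\tau(\Lambda_\alpha)$ meets $1\times\mu F$ trivially. It is therefore the graph of a homomorphism $\phi_c\colon H_c\to\mu F$, where $H_c\le G$. Since $\Lambda_\alpha$ contains $U\times0\times1$ for some open $U\le G$, the subgroup $H_c$ is open and $\phi_c$ is continuous.

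Condition (1) says that $e(\tau x)f_1=e(y)f$ for some $(x,f_1)$ with $(h,x,f_1)\in\Lambda_\alpha$. This is definable by (∗).

Conversely, let $(H,\phi)$ be given. As $\phi(H)$ is finite, it lies in $e(\tau\mathbb Z_p)F$ for some $\tau$. The graph of $\phi$ is then an open subgroup of $G\times\mu F$ contained in the image of $\pi_\tau$. Its preimage is some $\Lambda_\alpha$, and $c=(\tau,\alpha)$ lies in $C_F$ and gives $(H,\phi)$. ∎

**Lemma 4.** *Let $F\le\mathrm{GL}_n(\mathbb C)$ and $F'\le\mathrm{GL}_{n'}(\mathbb C)$ be finite. There is a finite set $\mathcal T$ of non-zero $n\times n'$ matrices with the following property. If a system of equations of the form $xT=Tx'$, with $x\in\mu F$ and $x'\in\mu F'$, has a non-zero solution $T$, then it has a solution in $\mathcal T$.*

*Proof.* For $T\ne0$ put
$$S(T)=\{(z,f,f')\in\mu\times F\times F':zfT=Tf'\}.$$
The matrix $T$ satisfies the equation with $x=zf$ and $x'=z'f'$ exactly when $(z/z',f,f')\in S(T)$. So $S(T)$ determines which equations $T$ satisfies.

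Let $q=|F||F'|$. If $zfT=Tf'$, then $z^qf^qT=Tf'^q$, and hence $z^q=1$. Thus all the sets $S(T)$ lie in one finite set, and only finitely many of them occur. Choose one $T$ for each. ∎

## 6. Proof of the Theorem

Let $C$ be the disjoint union of the finitely many sets $C_F$, for $F\in\mathcal F$. For $c\in C$ put $\rho_c=\operatorname{Ind}_{H_c}^G\phi_c$. By Lemmas 2 and 3, every irreducible representation of $G$ is isomorphic to some $\rho_c$.

**Linear characters.** A linear character $\psi$ of $G$ satisfies $\psi(g)^m=\psi(g^m)\in\mu$, so it takes values in $\mu\mu_m$. The linear characters of $G$ are therefore exactly the $\phi_b$ with $b$ in the definable set
$$D=\{b\in C_{\mu_m}:H_b=G\}.$$
Fix $b_0\in D$ with $\phi_{b_0}=1$.

**Intertwining.** For $b\in D$, $c,c'\in C$ and $g\in G$, let $I(b,c,c',g)$ be the statement that $g$ intertwines $\phi_b|_{H_c}\otimes\phi_c$ with $\phi_{c'}$. We claim that $I$ is definable.

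We may fix $F,F'\in\mathcal F$ and assume that $c\in C_F$ and $c'\in C_{F'}$. Since $\mu_m\le F$, all the matrices $\phi_b(h)\phi_c(h)$ lie in $\mu F$. By Lemma 4, $I(b,c,c',g)$ is equivalent to the finite disjunction
$$\bigvee_{T\in\mathcal T}\ \Big(\forall h\in H_c\cap gH_{c'}g^{-1}:\ \ \phi_b(h)\phi_c(h)\,T=T\,\phi_{c'}(g^{-1}hg)\Big).$$
For fixed $T$, the equation inside holds if and only if there are $y_0,y,y'\in\mathbb Q_p$ and $(w,f,f')\in\mu_m\times F\times F'$ such that
$$\phi_b(h)=e(y_0)w,\qquad\phi_c(h)=e(y)f,\qquad\phi_{c'}(g^{-1}hg)=e(y')f',$$
$$e(y_0+y-y')\,wfT=Tf'.$$
The first three conditions are definable by Lemma 3, and the last by (∗). This proves the claim.

**Irreducibility.** For $c\in C_F$, the representation $\phi_c$ has the same invariant subspaces as the set of matrices
$$F_c=\{f\in F:\phi_c(H_c)\cap\mu f\ne\emptyset\}.$$
By Lemma 3, each of the finitely many possible values of $F_c$ is taken on a definable set of parameters $c$. So irreducibility of $\phi_c$ is a definable condition. By (C), $\rho_c$ is irreducible if and only if $\phi_c$ is irreducible and $I(b_0,c,c,g)$ fails for all $g\notin H_c$. Hence
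$$X=\{c\in C:\rho_c\text{ is irreducible}\}$$
is definable.

**Twist equivalence.** For $c\in X$ and $b\in D$, the representation
$$\phi_b\otimes\rho_c\cong\operatorname{Ind}_{H_c}^G(\phi_b|_{H_c}\otimes\phi_c)$$
is irreducible. So by (C), for $c,c'\in X$, the representations $\rho_c$ and $\rho_{c'}$ are twist equivalent if and only if
$$\exists b\in D\ \ \exists g\in G:\ I(b,c,c',g).\tag{2}$$
Thus (2) is a definable equivalence relation $E$ on $X$, and $X/E$ is in bijection with the set of twist classes of $G$.

**Counting.** The dimension of an irreducible representation of $G$ divides the order of its image, which divides $m$ times a power of $p$. So the dimension is uniquely of the form $ap^k$ with $a\mid m$, $p\nmid a$ and $k\ge0$.

If $c\in C_F$ and $F\le\mathrm{GL}_n(\mathbb C)$, then $\dim\rho_c=n\,|G:H_c|$. By Lemma 1(c) with $\beta=a/n$, for each fixed $a$ the sets
$$X_{a,k}=\{c\in X:\dim\rho_c=ap^k\}\qquad(k\ge0)$$
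form a definable family. The number of $E$-classes in $X_{a,k}$ is $\widetilde r_{ap^k}(G)$, which is finite because $G$ is twist rigid. By (B), the series
$$f_a(t)=\sum_{k\ge0}\widetilde r_{ap^k}(G)\,t^k$$
is a rational function with a denominator of the stated form. Finally,
$$\widetilde\zeta_G(s)=\sum_{a\mid m,\ p\nmid a}a^{-s}f_a(p^{-s}).$$
If $G$ is pro-$p$, then $m$ is a power of $p$ and only $a=1$ occurs. ∎

## 7. Two consequences

**Analytic properties** (compare [SZ2, Corollary 1.2]). The last formula shows that $\widetilde\zeta_G(s)$ converges on a right half-plane and continues meromorphically to $\mathbb C$. If $f_a$ is not a polynomial, its radius of convergence is the modulus of one of its poles, and so has the form $p^{-i/j}$. All coefficients are non-negative, so the abscissa of convergence of $\widetilde\zeta_G$ is the largest of these rational numbers $i/j$. If every $f_a$ is a polynomial, then $\widetilde\zeta_G$ is a finite sum and converges everywhere.

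**The untwisted theorem.** If we fix $b=b_0$ in (2), the relation becomes isomorphism. So the same proof gives the main theorem of [SZ1]: if $G$ has finitely many irreducible representations in each dimension, its ordinary representation zeta function is virtually rational in $p^{-s}$, and is rational in $p^{-s}$ when $G$ is pro-$p$.
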